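\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Shadowing for generic symplectic diffeomorphisms]{Shadowing property and hyperbolicity for generic symplectic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37C50; Secondary 37C20, 37D30, 37J11.}
\keywords{Shadowing; symplectic diffeomorphisms; Anosov diffeomorphisms; robust tangencies.}

\begin{abstract}
Abdenur and D\'{\i}az conjectured that a $C^1$-generic diffeomorphism with the shadowing property is hyperbolic. We prove the symplectic version of this conjecture in every dimension greater than two, on an open and dense set. Each symplectic diffeomorphism of a closed manifold of dimension at least four is a $C^1$-limit either of Anosov diffeomorphisms, or of symplectic diffeomorphisms which robustly have a homoclinic tangency and non-shadowable $d$-pseudo orbits of length $O(\log(1/d))$.
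\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property if each sufficiently accurate approximate trajectory stays close to an exact one. Anosov systems, and more generally structurally stable systems, have this property (see the monograph \cite{P}). The converse is false, because shadowing is invariant under topological conjugacy and hyperbolicity is not. Much of the theory is concerned with the question of how far the converse is from being true.

One answer is obtained by asking for shadowing in a whole $C^1$ neighborhood of the system. For diffeomorphisms this is equivalent to structural stability, by a theorem of Sakai \cite{S}. For vector fields it is not \cite{PT1}, but Gan, Li and Tikhomirov \cite{GLT} proved that it implies $\Omega$-stability, even for the weak (oriented) form of shadowing. A conservative diffeomorphism with robust shadowing is Anosov \cite{Be}. Another answer is obtained by asking for a linear dependence of the shadowing distance on the error. This again characterizes structural stability \cite{PT2,PPT}.

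In both cases the shadowing property is strengthened. Abdenur and D\'{\i}az \cite{AD} conjectured that for a \emph{typical} system no strengthening is needed: a $C^1$-generic diffeomorphism should have the shadowing property only if it is hyperbolic. They proved this for tame diffeomorphisms, and Ribeiro \cite{R} obtained a related result for isolated sets of vector fields. The generic problem is of a different nature from the robust one. To rule out robust shadowing it is enough to find one perturbation without shadowing, for instance one with an arc of periodic points. To rule out generic shadowing one needs an obstruction which survives further perturbations.

The usual obstruction of this kind is a pair of hyperbolic periodic orbits with different indices in one chain recurrence class \cite{BDT,YY,AD}. It settles the problem for volume preserving diffeomorphisms in dimension at least three (see \cite{C,BLW}). It is not available for symplectic diffeomorphisms, since all their hyperbolic periodic points have the same index. The invariant circles around elliptic points do not help either, as they do not persist under $C^1$ perturbations. As far as we know, the symplectic case has remained open.

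In this paper we settle it in all dimensions greater than two. We show that the Anosov diffeomorphisms and the diffeomorphisms which robustly fail to have the shadowing property together form an open and dense set of symplectic diffeomorphisms. The failure is as fast as it can be: it is seen on $d$-pseudo orbits of length $O(\log(1/d))$. In particular there is no uniform shadowing on intervals of length $d^{-a}$, the time scale considered in \cite{HYG,T}. The proof also gives a robust form of Newhouse's dichotomy \cite{N}: diffeomorphisms with a $C^1$-robust homoclinic tangency are dense outside the closure of the Anosov ones.

The proof has two parts. First we show that, outside this closure, any finite family of area preserving maps of the plane can be realized by a small perturbation as the family of fiber maps over a horseshoe (Lemma~\ref{lem.real}). Then we exhibit three such maps which obstruct shadowing robustly (Lemma~\ref{lem.main}). Two of them generate a hyperbolic set whose stable leaves come arbitrarily close to every height in an interval. The third one folds an unstable manifold, and some stable leaves pass just above the top of the fold.

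Several ingredients are borrowed. The hyperbolic set is a blender in the sense of Bonatti and D\'{\i}az \cite{BD1}, and the use of a blender and a fold to produce robust tangencies is due to them \cite{BD3}. Symplectic blenders coming from skew products were introduced by Nassiri and Pujals \cite{NP}, and examples of symplectic diffeomorphisms with robust tangencies were given by Barrientos and Raibekas \cite{BR}. Affine transitions along homoclinic orbits go back to \cite{BDP}, and the realization of a prescribed map as a long product of small perturbations to \cite{BD2}. What we add is that the configuration occurs near \emph{every} symplectic diffeomorphism that is not a limit of Anosov ones, and that it destroys shadowing. We do not prove the conjecture of \cite{AD} for dissipative diffeomorphisms. We also make no claim about surfaces, since the construction needs two hyperbolic and two central directions.

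Section~\ref{secDef} contains the definitions and the statements. In Section~\ref{secEll} we collect the known perturbation results and create a homoclinic connection for an elliptic periodic point. In Section~\ref{secProof} we state the two key lemmas and deduce the main theorem from them. They are proved in Sections~\ref{secModel} and~\ref{secObs}.

\section{Definitions and main results}\label{secDef}

Throughout the paper $(M,\omega)$ is a closed connected symplectic manifold of dimension $2m+2$ with $m\ge1$, and $\dist$ is a Riemannian distance on $M$. We write $\Diff^1(M)$ for the space of $C^1$ diffeomorphisms with the $C^1$ topology, and $\Symp^1(M)$ for the subspace of those preserving $\omega$. The orbit of a point $x$ and its forward and backward halves are denoted by $\Orb(x)$ and $\Orb^\pm(x)$.

Let $f\in\Diff^1(M)$. A finite or infinite sequence $(x_k)$ is a \emph{$d$-pseudo orbit} if
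$$
\dist(f(x_k),x_{k+1})<d\quad\text{for all }k.
$$
It is \emph{$\e$-shadowed} if there is a point $x$ with $\dist(f^k(x),x_k)\le\e$ for all $k$. The diffeomorphism $f$ has the \emph{shadowing property} if for each $\e>0$ there is $d>0$ such that all $d$-pseudo orbits are $\e$-shadowed.

We say that $f$ \emph{loses shadowing in logarithmic time} if there are $\e,C>0$ such that, for every small $d>0$, some $d$-pseudo orbit $x_0,\dots,x_n$ with
$$
n\le C\log(1/d)
$$
is not $\e$-shadowed. The order of this bound cannot be improved for any diffeomorphism. Indeed, if $K\ge2$ is a Lipschitz constant of $f$, then $\dist(f^k(x_0),x_k)\le dK^k$ for every $d$-pseudo orbit.

A hyperbolic set $\Lambda$ has a \emph{homoclinic tangency} if $W^u(a)$ and $W^s(b)$ have a non-transverse intersection for some $a,b\in\Lambda$.

Let $\N$ be the interior in $\Diff^1(M)$ of the set of diffeomorphisms which lose shadowing in logarithmic time and have a transitive hyperbolic set with a homoclinic tangency. Note that the perturbations allowed in this definition need not be symplectic. Our main result is the following.

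\begin{thm}\label{thm.main}
Let $\dim M\ge4$. The symplectic diffeomorphisms which are Anosov or belong to $\N$ form an open and dense subset of $\Symp^1(M)$.
\end{thm}

Anosov diffeomorphisms have the shadowing property and are topologically stable. Conversely, topological stability implies shadowing \cite{W}. So the theorem has the following consequence.

\begin{cor}\label{cor.AD}
Let $\dim M\ge4$. For $f$ in an open and dense subset of $\Symp^1(M)$ the following are equivalent:
\begin{itemize}
\item $f$ has the shadowing property;
\item $f$ is topologically stable;
\item no hyperbolic set of $f$ has a homoclinic tangency;
\item $f$ is Anosov.
\end{itemize}
In particular, if $M$ carries no Anosov diffeomorphism, then the diffeomorphisms with the shadowing property are nowhere dense in $\Symp^1(M)$.
\end{cor}

The obstruction passes to flows. Recall that a vector field with flow $\phi_t$ has the \emph{oriented shadowing property} if for each $\e>0$ there is $d>0$ with the following property. Every map $g$ from $\R$ to the phase space with $\dist(g(t+\tau),\phi_\tau(g(t)))<d$ for $t\in\R$, $\tau\in[0,1]$, stays $\e$-close to some orbit reparametrized by an increasing homeomorphism of $\R$.

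\begin{cor}\label{cor.flow}
If $f\in\N$ is smooth, then no vector field in some $C^1$ neighborhood of the suspension of $f$ has the oriented shadowing property.
\end{cor}

\section{Elliptic periodic points}\label{secEll}

A periodic point $p$ of $f\in\Symp^1(M)$, of minimal period $\pi$, is \emph{$1$-elliptic} if $Df^\pi(p)$ has exactly two eigenvalues of modulus one, counted with multiplicity, and they are not real. Such a point has a $1$-elliptic continuation for all nearby symplectic diffeomorphisms. It has strong stable and strong unstable manifolds $W^{ss}(p)$ and $W^{uu}(p)$ of dimension $m$, and their compact parts depend continuously on $f$. A \emph{homoclinic connection} of $p$ is a non-periodic orbit which meets both $W^{uu}(p)$ and $W^{ss}(p)$.

We use three known theorems. The first is due to Newhouse \cite{N} and the second to Arnaud, Bonatti and Crovisier \cite{ABC}.

\begin{thm}\label{thm.N}
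Each diffeomorphism in a residual subset of $\Symp^1(M)$ is Anosov or has a dense set of $1$-elliptic periodic points.
\end{thm}

\begin{thm}\label{thm.ABC}
Each diffeomorphism in a residual subset of $\Symp^1(M)$ is transitive.
\end{thm}

The third is Hayashi's connecting lemma \cite{H} in its symplectic form \cite{WX,Ar,ABC}.

\begin{thm}\label{thm.conn}
Let $f\in\Symp^1(M)$, let $\U\subset\Symp^1(M)$ be a neighborhood of $f$, and let $z$ be a non-periodic point. There is $N\ge1$ such that every neighborhood $U$ of $z$ contains a neighborhood $V$ of $z$ with the following property. Let $a,b$ be points outside $\Delta=\bigcup_{k=0}^Nf^k(U)$ such that $\Orb^+(a)$ and $\Orb^-(b)$ meet $V$. Then there is $g\in\U$, equal to $f$ outside $\Delta$, such that $b$ lies on the forward $g$-orbit of $a$.
\end{thm}

We also need the standard local perturbation below. We apply it in Darboux charts, replacing $f$ by $f\circ\varphi$.

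\begin{lem}\label{lem.local}
There is $C_0>0$ such that the following holds for small $\theta>0$. Let $\psi$ be a $C^1$ symplectic map defined near $0\in\R^{2m+2}$, with $\psi(0)=0$ and $\|D\psi(0)-I\|<\theta$. Then every neighborhood of $0$ supports a symplectic diffeomorphism $\varphi$ which is $C_0\theta$-close to the identity in the $C^1$ topology and equals $\psi$ near $0$.
\end{lem}

\begin{proof}
Near $0$ the map $\psi$ is given by a $C^2$ generating function $S$, where $S=0$ corresponds to the identity. We have $S(0)=0$, $dS(0)=0$ and $\|D^2S\|=O(\theta)$ near $0$. Let $\chi$ be a fixed bump function equal to $1$ near $0$. For small $r$ the function $\chi(\cdot/r)S$ has $C^2$ norm $O(\theta)$, and it generates $\varphi$.
\end{proof}

The next lemma is a symplectic analog of the creation of a homoclinic loop in \cite[Section 4]{GLT}.

\begin{lem}\label{lem.hom}
Let $\U\subset\Symp^1(M)$ be a nonempty open set which contains no Anosov diffeomorphism. Then some $g\in\U$ has a $1$-elliptic periodic point with a homoclinic connection.
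\end{lem}

\begin{proof}
By Theorem~\ref{thm.N} we may shrink $\U$ so that each $g\in\U$ has a $1$-elliptic periodic point $p_g$ depending continuously on $g$. Let $K(g)$ be the closure of the union of the strong unstable manifolds of the points of $\Orb(p_g)$. The map $g\mapsto K(g)$ is lower semicontinuous, so its continuity points are residual in $\U$. By Theorem~\ref{thm.ABC} we can choose a continuity point $f$ which is transitive. Put $p=p_f$.

We claim that $K(f)=M$. Otherwise there is a nonempty open set $O$ which is disjoint from $K(g)$ for all $g$ in a neighborhood $\U'$ of $f$, and whose closure is disjoint from $K(f)$. Apply Theorem~\ref{thm.conn} to $\U'$ and to a point $z\in W^{uu}(p)\setminus\{p\}$. Put $a=f^{-1}(z)$, and take $U$ so small that $\overline\Delta$ is disjoint from $O$ and from $\Orb^-(a)\cup\Orb(p)$. By transitivity, the backward orbit of some $b\in O$ meets $V$. The resulting diffeomorphism $g\in\U'$ satisfies $a\in K(g)$, and hence $b\in K(g)$. This is a contradiction.

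Now apply Theorem~\ref{thm.conn} to $\U$ and to a point $z\in W^{ss}(p)\setminus\{p\}$. Put $b=f^{N+1}(z)$, and take $U$ so small that $\overline\Delta$ is disjoint from $\Orb^+(b)\cup\Orb(p)$. By the claim, $V$ contains a point of the strong unstable manifold of $\Orb(p)$. Let $a$ be a backward iterate of this point with $\Orb^-(a)\cap\overline\Delta=\emptyset$. For the resulting $g\in\U$, the orbit through $a$ and $b$ is a homoclinic connection of $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{secProof}

Let $\B$ be the closed unit ball of $\R^m$, and put
$$
Z=[-4,4]^2,\qquad Q=\B\times\B\times Z.
$$
Points of $\R^m\times\R^m\times\R^2$ are written as $(x,y,z)$, with $z=(u,v)$.

Let $(\Phi_i)$ be a finite family of smooth area preserving diffeomorphisms of $\R^2$, and let $\nu>0$. We say that $g\in\Diff^1(M)$ \emph{contains a $\nu$-horseshoe with fiber maps $\Phi_i$} if there are a smooth chart of $M$ whose range contains $Q$, integers $n_i\ge1$, and invertible affine maps $\alpha_i,\beta_i$ of $\R^m$ such that:
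\begin{itemize}
\item the linear parts of $\alpha_i^{-1}$ and $\beta_i$ have norm at most $\nu$;
\item the sets $X_i=\alpha_i^{-1}(2\B)$ are pairwise disjoint subsets of $\frac12\B$, and so are the sets $\beta_i(\B)$;
\item on $Q_i=X_i\times\B\times Z$ we have, in this chart,
\begin{equation}\label{eq.model}
g^{n_i}(x,y,z)=(\alpha_i(x),\beta_i(y),\Phi_i(z)).
\end{equation}
\end{itemize}
The chart is not required to be symplectic.

The theorem rests on the two lemmas below.

\begin{lem}\label{lem.real}
Suppose that $f\in\Symp^1(M)$ has a $1$-elliptic periodic point with a homoclinic connection. Then for every finite family $(\Phi_i)$ and every $\nu>0$, each neighborhood of $f$ in $\Symp^1(M)$ contains a diffeomorphism which contains a $\nu$-horseshoe with fiber maps $\Phi_i$.
\end{lem}

\begin{lem}\label{lem.main}
Suppose that $g\in\Diff^1(M)$ contains a $\frac1{100}$-horseshoe with the three fiber maps
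\begin{equation}\label{eq.fiber}
\Phi_\pm(u,v)=\left(\tfrac32u\mp1,\ \tfrac23v\right),\qquad
\Phi_0(u,v)=\left(v-(u-2)^2,\ 2-u\right).
\end{equation}
Then $g\in\N$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The set of Anosov diffeomorphisms and the set $\N$ are open. Let $\U\subset\Symp^1(M)$ be a nonempty open set containing no Anosov diffeomorphism. By Lemma~\ref{lem.hom}, some $f\in\U$ satisfies the hypothesis of Lemma~\ref{lem.real}. The three maps \eqref{eq.fiber} are diffeomorphisms of $\R^2$ with Jacobian one. So Lemma~\ref{lem.real} gives $g\in\U$ satisfying the hypothesis of Lemma~\ref{lem.main}, and $g\in\N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.flow}]
A vector field $Y$ close to the suspension has $M$ as a global cross section, and its return map $h$ belongs to $\N$. Let $(x_k)_{k\in\mathbb Z}$ be a $d$-pseudo orbit of $h$. The arcs of $Y$ from $x_k$ to $h(x_k)$ form an $O(d)$-pseudo orbit of $Y$. Suppose that a reparametrized orbit stays $\e$-close to it. If $\e$ and $d$ are small, both curves have $\e$-close lifts to the infinite cyclic cover of the mapping torus. Thus the orbit crosses the $k$th copy of $M$ at distance $O(\e)$ from $x_k$, for every $k$. So oriented shadowing for $Y$ would imply shadowing for $h$, which is impossible.
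\end{proof}

\section{Affine model of a homoclinic connection}\label{secModel}

In this section we prove Lemma~\ref{lem.real}. Let $p$ be the $1$-elliptic point and $\pi$ its period. For an invertible matrix $A$ we write $A^*=(A^{-1})^{\top}$. There is a Darboux chart centered at $p$, with $\omega=dx\wedge dy+du\wedge dv$, in which $Df^\pi(p)$ has the form
\begin{equation}\label{eq.L}
L(x,y,z)=(Ax,A^*y,Rz),\qquad \|A^{-1}\|<1,
\end{equation}
where $R$ is a rotation. Denote by $E^u$, $E^s$, $E^c$ the coordinate subspaces of $x$, $y$, $z$. We first bring $f$ to the following form.

\begin{cond}\label{cond}
There are a box $U=\{|x|,|y|,|z|<c\}$ and a linear map $L$ of the form \eqref{eq.L}, with $R$ of finite order, such that:
\begin{itemize}
\item $f^j(\overline U)\cap\overline U=\emptyset$ for $0<j<\pi$, and $f^\pi=L$ on $U\cap L^{-1}(U)$;
\item there are points $w^-=(x_0,0,0)$ and $w^+=(0,y_0,0)$ in $U\setminus\{p\}$ and $\ell\ge1$ with $f^\ell(w^-)=w^+$ and $f^j(w^-)\notin\overline U$ for $0<j<\ell$;
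\item there are $B\in GL(m,\R)$ and $C\in SL(2,\R)$ such that, near $w^-$,
$$
f^\ell(x,y,z)=(B(x-x_0),\ y_0+B^*y,\ Cz).
$$
\end{itemize}
\end{cond}

\begin{lem}\label{lem.affine}
Condition~\ref{cond} holds after an arbitrarily $C^1$ small symplectic perturbation of $f$.
\end{lem}

\begin{proof}
\emph{Step 1: the periodic point.} Fix a point $w$ of the homoclinic connection and a ball $D$ around $w$ whose closure meets the closure of the connection only at $w$. By Lemma~\ref{lem.local}, a small perturbation near $p$ makes $f^\pi$ equal, near $p$, to a linear map $L$ of the form \eqref{eq.L} with $R$ of finite order.

This may break the connection. However, the strong unstable manifold of $\Orb(p)$ still contains a point $w'$ close to $w$ whose other backward iterates avoid $D$. Likewise the strong stable manifold contains a point $w''$ close to $w$ whose other forward iterates avoid $D$. The distance between $w'$ and $w''$ tends to zero with the size of the perturbation. Composing $f$ with a small Hamiltonian diffeomorphism supported in $D$ that sends $w'$ to $w''$, we recover a connection. Near $p$ it leaves along $E^u$ and returns along $E^s$.

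\smallskip
\emph{Step 2: the tangent planes.} Let $F^u$ and $F^s$ be the $Df$-invariant fields of $m$-planes along the connection which equal $E^u$ in the far past and $E^s$ in the far future, respectively, at the points lying in the chart. These planes are isotropic.

Call a pair of isotropic $m$-planes \emph{dual} if $\omega$ pairs them nondegenerately. A dual pair extends to a symplectic basis, so the symplectic group acts transitively on dual pairs. For given isotropic $m$-planes $F,F'$, the symplectic matrices $S$ for which $(SF,F')$ is not dual form a proper algebraic subset of this connected group. Therefore, after applying Lemma~\ref{lem.local} at one point of the connection, we may assume that $(F^u,F^s)$ is dual.

Then in the far future $F^u$ is transverse to the $\omega$-orthogonal of $E^s$, which is $E^s\oplus E^c$. By \eqref{eq.L}, $F^u$ converges to $E^u$ along the forward part of the connection. Since the action on dual pairs is transitive, at a late point of the connection there is a symplectic matrix, as close to the identity as we wish, which sends $(F^u,E^s)$ to $(E^u,E^s)$. We apply Lemma~\ref{lem.local} with this matrix at that point. This does not change $F^s$, and now $F^u=E^u$ at all later points in the chart. The symmetric perturbation at an early point does not change $F^u$ and gives $F^s=E^s$ at all earlier points in the chart.

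\smallskip
\emph{Step 3: the transition.} Choose $U$ so small that the first item of Condition~\ref{cond} holds and the connection meets $\overline U$ only in its two tails, beyond the points used in Step~2. We also arrange that the connection misses $\partial U$. Let $w^-$ be the last point of the outgoing tail in $U$, and let $w^+=f^\ell(w^-)$ be the first point of the incoming tail in $U$. Then the second item holds.

The symplectic matrix $Df^\ell(w^-)$ preserves $E^u$ and $E^s$, and hence their common $\omega$-orthogonal $E^c$. So it is block diagonal with blocks $B,B^*,C$. By Lemma~\ref{lem.local}, a perturbation supported near $w^-$ makes $f^\ell$ affine near $w^-$. It does not affect the first item, because $Lw^-\notin\overline U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.real}]
We may assume Condition~\ref{cond}. Let $q$ be the order of $R$. Fix $\eta>0$ such that $f\circ\varphi$ lies in the given neighborhood of $f$ whenever $\varphi$ is a symplectic diffeomorphism supported in $U$ and $\eta$-close to the identity in the chart.

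\smallskip
\emph{The fiber maps.} A smooth area preserving diffeomorphism of $\R^2$ is isotopic to the identity through such diffeomorphisms. Indeed, after a translation it fixes $0$, and conjugation by homotheties joins it to its linear part. So $C^{-1}\Phi_i$ is the time one map of a time dependent Hamiltonian. Cut this Hamiltonian off outside a disc which contains the trajectories of $Z$, and divide the time interval into $k$ equal parts. We obtain
\begin{equation}\label{eq.frag}
C^{-1}\Phi_i=\psi_{i,k}\circ\dots\circ\psi_{i,1}\quad\text{on }Z,
\end{equation}
where $\psi_{i,j}$ is the time one map of a time dependent Hamiltonian $H_{i,j}$ supported in a fixed disc. The $C^2$ norm of $H_{i,j}$ in the space variable is $O(1/k)$. We fix $k$ so large that this norm is much smaller than $\eta$.

\smallskip
\emph{The horseshoe.} For small $\rho>0$ put
$$
S^u=x_0+2\rho B^{-1}\B,\qquad S^s=y_0+\rho\B.
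$$
Since $x_0,y_0\ne0$ and $\|A^{-1}\|=\|A^*\|<1$, we can take $\rho$ so small that the sets $A^{-n}S^u$, $n\ge0$, are pairwise disjoint, and the same holds for the sets $(A^*)^nS^s$. We also require that the points of $S^u\times\{0\}\times\{0\}$ have a neighborhood on which $f^\ell$ is affine and whose iterates $f^j$, $0<j<\ell$, avoid $\overline U$.

Choose distinct large multiples $N_i>kq$ of $q$, and consider the rectangles
$$
P_{i,n}=A^{n-N_i}S^u\times(A^*)^nS^s,\qquad 0\le n\le N_i.
$$
They lie in $\{|x|,|y|<c\}$. They are pairwise disjoint, because the second factor determines $n$ and the first then determines $N_i$. The map $(A,A^*)$ sends $P_{i,n}$ onto $P_{i,n+1}$.

\smallskip
\emph{The perturbation.} For $1\le j\le k$ choose a smooth function $\chi_{i,j}(x,y)\in[0,1]$ equal to $1$ near $P_{i,jq}$. We take the supports of these functions pairwise disjoint, contained in $\{|x|,|y|<c\}$, and disjoint from all the other rectangles. For $r>0$ let $\varphi$ be the time one map of the Hamiltonian
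$$
\sum_{i,j}\chi_{i,j}(x,y)\,r^2H_{i,j}(z/r).
$$
Its $C^2$ norm is at most $\max\|H_{i,j}\|_{C^2}+O(r)$. So for small $r$ the map $\varphi$ is supported in $U$ and $\eta$-close to the identity. Over $P_{i,jq}$ it is given by
$$
\varphi(x,y,z)=(x,y,r\psi_{i,j}(z/r)),
$$
and over the other rectangles it is the identity. Put $g=f\circ\varphi$.

Let $(x,y)\in P_{i,0}$ and $z\in rZ$. Under $g^\pi$ this point passes over $P_{i,0},\dots,P_{i,N_i}$ with central coordinate $O(r)$, and then it follows the transition $f^\ell$. At all intermediate times it is outside $\overline U$, where $g=f$. Since $R^q=I$, formula \eqref{eq.frag} gives
$$
g^{\pi N_i+\ell}(x,y,z)=\left(B(A^{N_i}x-x_0),\ y_0+B^*(A^*)^{N_i}y,\ r\Phi_i(z/r)\right).
$$
In the coordinates $x/\rho$, $(y-y_0)/\rho$, $z/r$ this is \eqref{eq.model}, with $n_i=\pi N_i+\ell$ and
$$
\alpha_i(x)=B(A^{N_i}x-x_0/\rho),\qquad \beta_i(y)=B^*(A^*)^{N_i}(y+y_0/\rho).
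$$
The sets $X_i=\rho^{-1}A^{-N_i}S^u$ are pairwise disjoint, and so are the sets $\beta_i(\B)$. If the $N_i$ were chosen large enough, these sets lie in $\frac12\B$ and the linear parts of $\alpha_i^{-1}$ and $\beta_i$ have norm at most $\nu$.
\end{proof}

\section{The proof of Lemma~\ref{lem.main}}\label{secObs}

We work in the chart of the horseshoe, with the norm $\max(|x|,|y|,|u|,|v|)$. Let $h\in\Diff^1(M)$ be close to $g$, and let $F_i$ be the restriction of $h^{n_i}$ to $Q_i$, for $i\in\{+,-,0\}$. The maps $F_i$ are $\delta$-close to the maps \eqref{eq.model} in the $C^1$ topology, where $\delta\le\frac1{100}$ is as small as we need. We have to show that $h$ loses shadowing in logarithmic time and has a transitive hyperbolic set with a homoclinic tangency.

A sequence $(q_j)$ in $Q$ \emph{follows} a word $(\xi_j)$ if $q_j\in Q_{\xi_j}$ and $q_{j+1}=F_{\xi_j}(q_j)$ for each letter $\xi_j$ of the word. Put
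$$
Q_i'=\alpha_i^{-1}\left(\tfrac32\B\right)\times\tfrac34\B\times\left[-\tfrac{11}4,\tfrac{11}4\right]^2,
$$
and fix $0<\e<\frac1{10}$ such that the $2\e$-neighborhood of $Q_i'$ lies in $Q_i\cap\{|u|,|v|\le3\}$ for each $i$.

The maps $F_\pm$ expand $(x,u)$ and contract $(y,v)$. We need the following usual estimate, with $\theta=\frac34$.

\begin{lem}\label{lem.cone}
Let $q_0,\dots,q_n$ and $q_0',\dots,q_n'$ follow the same word in the letters $+,-$. Then
$$
|q_j-q_j'|\le8\max(\theta^j,\theta^{n-j}).
$$
If $q_n$ and $q_n'$ have the same coordinates $x$ and $u$, then $|q_n-q_n'|\le8\theta^n$.
\end{lem}

\begin{proof}
Let $d^u_j$ and $d^s_j$ be the norms of the $(x,u)$ and $(y,v)$ components of $q_j-q_j'$, and put $d_j=\max(d_j^u,d_j^s)\le8$. Since $Q_\pm$ are convex,
$$
d^u_{j+1}\ge\tfrac32d^u_j-\delta d_j,\qquad d^s_{j+1}\le\tfrac23d^s_j+\delta d_j.
$$
If $d^u_j\ge d^s_j$, then the same inequality holds at all later times, and from then on $d_j$ grows at least by the factor $\theta^{-1}$ at each step. If $d^s_j>d^u_j$, then the same holds at all earlier times, and $d_j\le\theta^jd_0$. Both assertions follow.
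\end{proof}

For $g$, each bi-infinite word in $+,-$ is followed by a unique sequence, and this sequence satisfies $|u|\le2$ and $v=0$. The $g$-orbits of these sequences form a transitive hyperbolic set. Let $\Lambda$ be its continuation for $h$. Thus each such word $(\xi_j)$ is followed by a sequence of points $a_j\in\Lambda\cap Q'_{\xi_j}$, which depends continuously on the word.

Let $P\in\Lambda$ be the fixed point of $F_+$. For $g$ its central coordinate is $(2,0)$, and its unstable manifold contains the plane disc on which $x\in\B$, $1\le u\le3$, $y=y(P)$, $v=0$. Hence for $h$ the manifold $W^u(P)$ contains a $C^1$-close disc $W$, which is a graph over $(x,u)\in\B\times[1,3]$. Each point of $W$ is the image under $F_+$ of a point of $W\cap Q_+$.

A \emph{horizontal disc} is the graph $\gamma$ of a $\frac1{50}$-Lipschitz map $x\mapsto(y,u,v)$ defined on $\B$. We write $u(\gamma)$ and $v(\gamma)$ for the values of $u$ and $v$ at $x=0$. If $\gamma\subset Q$, then
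$$
\Gamma_i\gamma=F_i(\gamma\cap Q_i)\cap\{x\in\B\}
$$
is again a horizontal disc, and it depends continuously on $\gamma$. Indeed, the $x$ component of $F_i$ along $\gamma$ is a Lipschitz small perturbation of $\alpha_i$. So it covers $\B$ and has a $\frac1{50}$-Lipschitz inverse, while the maps $\Phi_i$ are $13$-Lipschitz on $Z$. On $\Gamma_i\gamma$ we have $|y|\le\frac12+\delta$. With $e=\frac1{20}$ we also have
\begin{equation}\label{eq.height}
\left|u(\Gamma_\pm\gamma)-\left(\tfrac32u(\gamma)\mp1\right)\right|\le e,\qquad
|v(\Gamma_\pm\gamma)|\le\tfrac23|v(\gamma)|+e.
\end{equation}

For $t\in[-1,1]$ the set $W_t=W\cap\{u=2+t\}$ is a horizontal disc in $Q$. Put
$$
\gamma_t=\Gamma_0W_t,\qquad D=\bigcup_{|t|\le1}\gamma_t\subset W^u(P).
$$
By \eqref{eq.fiber},
\begin{equation}\label{eq.fold}
|u(\gamma_t)+t^2|\le e,\qquad |v(\gamma_t)+t|\le e.
\end{equation}
So $D$ is folded in the direction $u$, and its top is reached far from $t=\pm1$. The next lemma finds a word which follows the top of the fold forever, although arbitrarily close words are followed by no point of $D$.

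\begin{lem}\label{lem.top}
There is an infinite word $\xi_0\xi_1\dots$ in the letters $+,-$ such that the following holds for each $k\ge0$.
\begin{itemize}
\item[(a)] Some sequence $w_0,\dots,w_k$ in $Q\cap\{|u|,|v|\le2\}$, with $w_0\in\gamma_t$ and $|t|\le\frac35$, follows $\xi_0\dots\xi_{k-1}$.
\item[(b)] No sequence $q_0,\dots,q_{k+7}$ in $Q\cap\{|u|,|v|\le3\}$, with $q_0\in D$, follows the word obtained by appending seven letters $+$ to $\xi_0\dots\xi_{k-1}$.
\end{itemize}
\end{lem}

\begin{proof}
We define compact sets $T_k\subset[-1,1]$, horizontal discs $\gamma^k_t$ for $t\in T_k$, and the letters $\xi_k$ by induction. Start with $T_0=[-1,1]$ and $\gamma^0_t=\gamma_t$. Given $T_k$, put
$$
\tau_k=\max_{t\in T_k}u(\gamma^k_t).
$$
Let $\xi_k=+$ if $\tau_k\ge0$ and $\xi_k=-$ otherwise, and put
$$
T_{k+1}=\{t\in T_k:\gamma^k_t\subset Q\},\qquad\gamma^{k+1}_t=\Gamma_{\xi_k}\gamma^k_t.
$$
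By \eqref{eq.height} and \eqref{eq.fold}, $|v(\gamma^k_t)|\le1+e$ for all these discs, and $|\tau_0|\le e$. Suppose that $|\tau_k|\le\frac32$. Then a disc realizing $\tau_k$ lies in $Q$, so $T_{k+1}\ne\emptyset$. By \eqref{eq.height},
\begin{equation}\label{eq.tau}
\left|\tau_{k+1}-\left(\tfrac32\tau_k\mp1\right)\right|\le e\quad\text{if }\xi_k=\pm.
\end{equation}
By the choice of $\xi_k$ we get $|\tau_{k+1}|\le\frac54+e<\frac32$. So the construction never stops, and $|\tau_k|\le\frac32$ for all $k$.

(a) Take $t\in T_k$ realizing $\tau_k$, and put $\Delta_j=\tau_j-u(\gamma^j_t)\ge0$ for $j\le k$. By \eqref{eq.height} and \eqref{eq.tau},
$$
\Delta_j\le\tfrac23(\Delta_{j+1}+2e).
$$
Since $\Delta_k=0$, we get $\Delta_j\le4e$ for all $j$. Hence $|u|,|v|\le2$ on each disc $\gamma^j_t$. Moreover $u(\gamma_t)\ge-5e$, so \eqref{eq.fold} gives $t^2\le6e$ and $|t|\le\frac35$. Any point $w_k\in\gamma^k_t$ and its successive preimages $w_j\in\gamma^j_t$ form the required sequence.

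(b) Suppose that such a sequence exists, with $q_0\in\gamma_t$. A disc $\gamma^j_t$ containing a point with $|u|,|v|\le3$ lies in $Q$. So by induction $t\in T_k$ and $q_k\in\gamma^k_t$. Therefore $u(q_k)\le\tau_k+\frac1{50}$, which gives $2-u(q_k)\ge0.48$. For $j\ge k$ we apply $F_+$, and so
$$
2-u(q_{j+1})\ge\tfrac32(2-u(q_j))-\delta\ge\tfrac75(2-u(q_j)).
$$
Since $0.48\cdot(7/5)^7>5$, we obtain $u(q_{k+7})<-3$. This is a contradiction.
\end{proof}

Extend the sequence in Lemma~\ref{lem.top}(a) to the past. Let $w_{-1}\in W_t\cap Q_0$ be the preimage of $w_0$ under $F_0$, and let $w_{-2},w_{-3},\dots\in W\cap Q_+$ be the successive preimages of $w_{-1}$ under $F_+$. All these points satisfy $|u-2|\le\frac35$. Put $\xi_{-1}=0$ and $\xi_j=+$ for $j\le-2$. Then $w_j\in Q'_{\xi_j}$ for all $j<k$.

Let $(a^k_j)_{j\in\mathbb Z}$ be the sequence in $\Lambda$ which follows the word with the letters $\xi_j$ for $0\le j<k$ and the letter $+$ at all other places.

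\smallskip
\noindent\emph{Loss of shadowing.} Let $k\ge2$ and $l=\lfloor k/2\rfloor$. Let $K\ge1$ be a common Lipschitz constant of the maps $F_i$, and let $J$ be the least integer with
\begin{equation}\label{eq.J}
8\theta^JK^{k+8}<\e.
\end{equation}
Then $J=O(k)$. Define
$$
b_j=\begin{cases}
w_j,&-J-1\le j<l,\\
a^k_j,&l\le j\le k+7.
\end{cases}
$$
By Lemma~\ref{lem.cone}, $|w_l-a^k_l|\le8\theta^l$. So, after inserting the intermediate iterates of $h$, the points $b_j$ form a pseudo orbit of $h$ of length $O(k)$ with a single jump, of size $O(\theta^{k/2})$. We claim that no orbit of $h$ passes, at the corresponding times, through points $q_j'$ with $|q_j'-b_j|\le\e$ for all $j$.

Suppose that one does. By the choice of $\e$, the points $q'_j$ follow the same word as the points $b_j$. Let $q_{-1}$ be the point of $W$ with the same coordinates $x$ and $u$ as $q'_{-1}$. Both points are the ends of sequences which follow $J$ letters $+$. So Lemma~\ref{lem.cone} gives
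$$
|q_{-1}-q'_{-1}|\le8\theta^J.
$$
By \eqref{eq.J} and induction, the images $q_0,\dots,q_{k+7}$ of $q_{-1}$ along this word are defined and satisfy $|q_j-b_j|\le2\e$. In particular they lie in $Q\cap\{|u|,|v|\le3\}$, and $q_0\in D$. This contradicts Lemma~\ref{lem.top}(b).

On a compact part of the chart, the norm is comparable to the distance of $M$. Given a small $d$, we take $k=O(\log(1/d))$ such that the jump is smaller than $d$. Thus $h$ loses shadowing in logarithmic time.

\smallskip
\noindent\emph{The tangency.} Let $k\to\infty$ in Lemma~\ref{lem.top}(a) and pass to a subsequence. We obtain points $w_j\in Q'_{\xi_j}$, $j\ge-1$, which follow the infinite word $\xi_{-1}\xi_0\xi_1\dots$, with $w_{-1}$ in the interior of $W$. The points $a^k_j$ converge to points $a_j\in\Lambda$, which follow $\xi_0\xi_1\dots$ for $j\ge0$. By Lemma~\ref{lem.cone}, $|w_j-a_j|\to0$.

Choose the local stable manifolds of $\Lambda$ so small that, at the successive returns to $Q$, their points stay $\e$-close to the orbit of the base point. Fix $l$ such that $w_l$ lies in the interior of $W^s_{\rm loc}(a_l)$. Then
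$$
w_l\in W^u(P)\cap W^s_{\rm loc}(a_l).
$$
Suppose that this intersection is transverse. The discs $W^s_{\rm loc}(a^k_l)$ converge to $W^s_{\rm loc}(a_l)$ in the $C^1$ topology. So for large $k>l$ there is a point of $W$, close to $w_{-1}$, whose image along $\xi_{-1}\dots\xi_{l-1}$ lies in $W^s_{\rm loc}(a^k_l)$. Its successive images $q_0,q_1,\dots$ are $\e$-close to $w_j$ for $j<l$ and to $a^k_j$ for $j\ge l$, and $q_0\in D$. This again contradicts Lemma~\ref{lem.top}(b).

So the intersection is not transverse, and the transitive hyperbolic set $\Lambda$ has a homoclinic tangency. Both conclusions hold for every $h$ close to $g$, and hence $g\in\N$. \qed

\end{document}
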